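# A short proof of the dynamical degree bound for algebraic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinreich proved that the billiards correspondence in a smooth plane curve of degree $d$ has dynamical degree at most an explicit algebraic integer $\rho_d<2d^2-d-3$. We give a short proof, based on one inequality between the heights of the $d$ reflections of a line. The proof also covers singular curves. In a separate final section we show that the bound is attained by very general curves, as Weinreich conjectured.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic not $2$, and let $\iota=\sqrt{-1}$. A line in $\mathbb P^2$ is *isotropic* if it contains one of the *circular points* $(1:\pm\iota:0)$.

Let $C=\{F=0\}\subset\mathbb P^2_k$ be an irreducible curve of degree $d\ge2$ whose general tangent is not isotropic. Every smooth curve of degree $d\geq 2$ qualifies, since by Samuel's theorem its tangents cannot all pass through one point [5, Theorem IV.3.9].

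Let $D$ be the projective closure of the conic $q_0^2+q_1^2=1$ of unit vectors. Put $S=C\times D$, normalizing $C$ if it is singular. The *billiards correspondence* $b$ sends a general $(c,q)\in S$ to $d-1$ pairs $(c',q')$. Here $c'$ runs over the other points of $C$ on the line through $c$ with direction $q$, and $q'$ is the reflection of $q$ in the tangent at $c'$. This is Weinreich's version [7] of Glutsyuk's complex billiards [3].

Let $\Gamma_n$ be the graph of $b^n$, with multiplicities, and let $\Delta$ be an ample divisor on $S$. Following [6], put
$$\deg_\Delta b^n=\Gamma_n\cdot \mathrm{pr}_1^*\Delta\cdot \mathrm{pr}_2^*\Delta,\qquad \lambda_1(b)=\lim_{n\to\infty}(\deg_\Delta b^n)^{1/n}.$$
Let $\rho_d$ be the largest real root of
$$\Phi_d(\lambda)=\lambda^3-T\lambda^2+U\lambda-(d-1),\qquad T=2d^2-d-3,\quad U=2d^2-4d+3.$$

**Theorem 1.** *We have $\lambda_1(b)\le\rho_d<2d^2-d-3$. More precisely, $\deg_\Delta b^n=O(\rho_d^n)$ if $d\ge3$, and $\deg_\Delta b^n=O(n^2)$ if $d=2$.*

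**Previous results.** For smooth $C$, the bound on $\lambda_1(b)$ is Weinreich's theorem [7, Theorem 1.4]. To my knowledge his is the only proof. It blows up $2d^2$ points of $S$ and studies the lifted correspondence in four local lemmas. It then computes the action on a lattice of rank $2d^2+2$ and factors the characteristic polynomial. It also needs four general facts about correspondences: birational invariance, a criterion for functoriality of pushforward, the spectral radius bound, and semicontinuity in families.

Weinreich conjectured that $\lambda_1(b)=\rho_d$ for very general $C$ [7, Conjecture 1.6], [8, Conjecture 1.3]. For the generic curve, in characteristic not dividing $2d$, he proved [8]
$$\lambda_1(b)\ge\tfrac12\Big(2d^2-3d+\sqrt{(2d^2-3d)^2-4(d-1)}\Big).$$

**What is new.** Sections 2–4 prove Theorem 1 with no explicit blow-up, no matrices, and none of those four general facts. We follow the *lines* of a trajectory instead of its directions. The common factor that cancels when a line is reflected then has a closed formula, (4) below. The symmetry of this formula gives a recursive inequality with characteristic polynomial $\Phi_d$.

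The same formula yields the conjectured value. This is proved in Section 5, which is not needed for Theorem 1.

**Theorem 2.** *If the coefficients of $F$ are algebraically independent over the prime field, then $\lambda_1(b)=\rho_d$.*

**Credit.** The role of isotropic tangents, and the plan of treating general curves first, come from [7]. Counting zeros instead of blowing up is in the spirit of Halburd's method for maps [4]. Computing degrees from a homogeneous formula for the reflected line is standard for a single reflection; see [2]. No result of [7] or [8] is used.

## 2. Trajectories and heights

Write points and lines as vectors with three coordinates, so that $c\in\ell$ means $\ell\cdot c=0$. Put $\langle a,a'\rangle=a_0a_0'+a_1a_1'$. The reflection of a line $\ell$ in the tangent at $c\in C$ is
$$R(c,\ell)=\langle g,g\rangle\,\ell-2\langle g,\ell\rangle\, g,\qquad g=\nabla F(c).$$
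This expression has degree $1$ in $\ell$ and degree $2(d-1)$ in $c$.

Let $K$ be an algebraic closure of $k(s,t)$, and let $\ell_0$ be the line $(s:t:1)$. A *trajectory of length $n$* is a sequence $c_0,\ell_0,\dots,c_n,\ell_n$ over $K$ with
$$c_0\in \ell_0\cap C,\qquad c_{i+1}\in(\ell_i\cap C)\setminus\{c_i\},\qquad \ell_{i+1}=R(c_{i+1},\ell_i).$$

This process never degenerates. Call a line $\ell$ *generic* if $k(\ell)$ has transcendence degree $2$. A generic line meets $C$ in $d$ distinct points. None is defined over $k$, so each such point $c$ is smooth and affine, with non-isotropic tangent. The line $\ell'=R(c,\ell)$ is again generic, because $c$ is algebraic over $k(\ell')$ and $R(c,\ell')$ is the line $\ell$.

We use the usual height on $K$ (see [1, Chapter 1]), and recall its definition. Any finitely many $K$-points of projective $k$-varieties, including $\ell_0$, are morphisms on some normal projective surface $W$ with $k(W)\subset K$. For such a point $x\in\mathbb P^N(K)$, put
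$$[x]=x^*\mathcal O(1),\qquad h(x)=\frac{[x]\cdot[\ell_0]}{\deg \ell_0}\ge0,$$
where $\deg\ell_0$ is the degree of the morphism $\ell_0:W\to\mathbb P^2$. By the projection formula, $h$ does not depend on $W$.

A prime divisor $Z\subset W$ has a valuation $v$ and a weight $\omega_v=Z\cdot[\ell_0]/\deg\ell_0\ge0$. For a vector $x$, put $v(x)=\min_i v(x_i)$. The divisor $-\sum v(x)Z$ represents $[x]$, so
$$h(x)=-\sum_v\omega_v\,v(x),\qquad \sum_v\omega_v\,v(\gamma)=0\quad\text{for scalars }\gamma\neq0. \tag{1}$$

The height of a form is the height of its coefficient vector. By Gauss's lemma it is additive on products. The height of a vector of polynomials in $s,t$ is at most their largest degree, with equality if they have no common factor.

Summing over all trajectories of length $n$, define
$$L_n=\sum h(\ell_n),\qquad P_n=\sum h(c_n).$$

**Lemma 3.** *The ratio $L_n/\deg_\Delta b^n$ lies between two positive constants.*

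*Proof.* We may take $\Delta$ very ample. Let $\phi:S\dashrightarrow\mathbb P^2$ be the generically finite map sending $(c,q)$ to the line through $c$ with direction $q$.

Fix $c_0$ and a unit vector $q_0$ along $\ell_0$. Then $y_0=(c_0,q_0)$ is a generic point of $S$. The multiset $b^n(y_0)$ has one point $y_n$ for each trajectory starting at $c_0$, and $\phi(y_n)=\ell_n$. Since $\Gamma_n$ is determined by its generic fibre, $\sum(y_0,y_n)_*[W]=(\deg y_0)\,\Gamma_n$. Hence
$$(\deg y_0)\deg_\Delta b^n=\sum y_0^*\Delta\cdot y_n^*\Delta .$$

On the normalized graph of $\phi$, both $N\phi^*\mathcal O(1)-\Delta$ and $N\Delta-\phi^*\mathcal O(1)$ are effective classes for some $N$. Indeed, any effective divisor is dominated by a multiple of the pullback of a hypersurface section containing its image. Pull these classes back to $W$ by the dominant maps $y_0$ and $y_n$. As the classes $y_i^*\Delta$ and $[\ell_i]$ are nef, we may compare one factor at a time:
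$$N^{-2}\,[\ell_0]\cdot[\ell_n]\le y_0^*\Delta\cdot y_n^*\Delta\le N^2\,[\ell_0]\cdot[\ell_n].$$
Finally, $[\ell_0]\cdot[\ell_n]=(\deg\phi)(\deg y_0)\,h(\ell_n)$. Sum over the trajectories, cancel $\deg y_0$, and sum over $c_0$. ∎

## 3. A line and its $d$ reflections

Call $C$ *good* if it is smooth, is transverse to the line at infinity, and avoids the circular points. For a point $p$ of a good curve, over any extension of $k$, and for $g=\nabla F(p)$,
$$\langle g,m\rangle\ne0\quad\text{for some line $m$ through $p$.}\tag{2}$$
Otherwise $(g_0,g_1,0)$ would be a multiple of $p$. If it is zero, the tangent at $p$ is the line at infinity. If it is nonzero, Euler's relation $g\cdot p=0$ makes $p$ a circular point.

**Proposition 4.** *Let $C$ be good, and let a generic line $\ell$ meet $C$ at $p_1,\dots,p_d$. Put*
$$r_j=R(p_j,\ell),\qquad e_j=h(\ell)+2(d-1)h(p_j)-h(r_j).$$
*Then*

*(a) $h(p_1)+\dots+h(p_d)=d\,h(\ell)$;*

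*(b) $e_1\le e_2+\dots+e_d$.*

The number $e_j$ is the degree of the common factor that cancels from $R(p_j,\ell)$. So (b) says that cancellation at one point of $\ell\cap C$ forces at least as much at the other points together.

*Proof.* The lines $\ell$ and $m$ meet at the point $\ell\times m$. So, as forms in $m$,
$$F(\ell\times m)=\gamma\prod_{j=1}^d (m\cdot p_j),\qquad\gamma\in K^\times.\tag{3}$$
Fix $v$, with valuation ring $O$, and scale the vectors so that $v(\ell)=v(p_j)=0$. Since $C$ contains no line, the left side of (3) has nonzero reduction. Hence $\gamma$ is a unit. For arbitrary scalings this reads $d\,v(\ell)=v(\gamma)+\sum_j v(p_j)$, and (1) gives (a).

Keep the scaling $v(\ell)=v(p_j)=0$. We claim that
$$v(r_j)=\min\{v(\langle\ell,\ell\rangle),\,2\tau_j\},\qquad\text{where }\ \tau_j=\sum_{i\ne j}v(p_i\times p_j).\tag{4}$$

The claim implies (b). All terms of the $\tau_j$ are nonnegative, and the term $v(p_i\times p_1)$ of $\tau_1$ also occurs in $\tau_i$. So $\tau_1\le\tau_2+\dots+\tau_d$. The minimum in (4) is a nondecreasing subadditive function of $\tau_j\geq 0$, so
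$$v(r_1)\le v(r_2)+\dots+v(r_d).\tag{5}$$
For arbitrary scalings, $v(r_j)$ is replaced by $v(r_j)-v(\ell)-2(d-1)v(p_j)$. By (1), the weighted sum of this over $v$ is $e_j$. This gives (b).

To prove (4), complete $\ell$ to a basis $\ell,\nu$ of the module $\{m\in O^3:m\cdot p_j=0\}$, with $\ell\times\nu=p_j$. By Euler's relation,
$$g=\nabla F(p_j)=\alpha\ell+\beta\nu\qquad\text{with }\alpha,\beta\in O.$$
The gradient of (3) at $m=\nu$ gives $g\times\ell=\gamma\,p_j\prod_{i\ne j}(\nu\cdot p_i)$. Since $g\times \ell=-\beta p_j$ and $p_i\times p_j=(\nu\cdot p_i)\,\ell$, we get $v(\beta)=\tau_j$.

Put $x=\langle g,\ell\rangle$ and $y=\langle g,\nu\rangle$. Then
$$r_j=\delta\,\ell-2\beta x\,\nu,\qquad \delta=\beta y-\alpha x=\beta^2\langle\nu,\nu\rangle-\alpha^2\langle\ell,\ell\rangle.$$
By (2) over the residue field, $(x,y)$ is the unit ideal of $O$. Hence so is $(\alpha,\beta)$. Modulo $\delta$ we therefore have equalities of ideals
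$$(x)=(\alpha x,\beta x)=(\beta y,\beta x)=(\beta).$$
So the coordinates of $r_j$ generate the ideal
$$(\delta,\beta x)=(\delta,\beta^2)=(\alpha^2\langle\ell,\ell\rangle,\beta^2)=(\langle\ell,\ell\rangle,\beta^2),$$
where the last step holds because $\alpha$ or $\beta$ is a unit. This is (4). ∎

## 4. Proof of Theorem 1

For $\lambda\ge T$ we have $\Phi_d(\lambda)\ge U\lambda-(d-1)>0$, so $\rho_d<T$. By Lemma 3, it remains to bound $L_n$.

**Good curves.** Take a trajectory of length $n\ge1$, and apply Proposition 4 with $\ell=\ell_n$ and $p_1=c_n$. Then $r_1$ is the line $\ell_{n-1}$, and the pairs $(p_j,r_j)$ with $j\ge2$ are the $d-1$ ways to extend the trajectory. Substituting (a) into (b) gives
$$\sum_{j\ge2}h(r_j)\le(2d^2-d-2)\,h(\ell_n)+h(\ell_{n-1})-4(d-1)\,h(c_n).$$
Sum this inequality, and also (a), over all trajectories of length $n$:
$$L_{n+1}\le(2d^2-d-2)L_n+(d-1)L_{n-1}-4(d-1)P_n,\qquad P_n+P_{n+1}=dL_n.$$
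Adding two consecutive inequalities eliminates $P$ and leaves
$$L_{n+3}-TL_{n+2}+UL_{n+1}-(d-1)L_n\le0\qquad(n\ge0).\tag{6}$$

If $d=2$, then $\Phi_2=(\lambda-1)^3$. So (6) says that the third differences of $L_n$ are nonpositive, and $L_n=O(n^2)$.

If $d\ge3$, then $\Phi_d(T-1)=(T-1)(7-3d)-(d-1)<0$, so $T-1<\rho_d<T$. Hence
$$\Phi_d=(\lambda-\rho_d)(\lambda^2-\sigma\lambda+\kappa),\qquad \sigma=T-\rho_d\in(0,1),\quad\kappa=\frac{d-1}{\rho_d}\in(0,1).\tag{7}$$
By (6), the sequence $M_n=L_{n+2}-\sigma L_{n+1}+\kappa L_n$ satisfies $M_{n+1}\le\rho_dM_n$. Therefore $L_{n+2}\le L_{n+1}+|M_0|\rho_d^n$, and $L_n=O(\rho_d^n)$.

**All curves.** Good curves form a nonempty open subset of the space of curves of degree $d$. Choose a good curve $\{G=0\}$. Then $F'=F+\varepsilon G$ defines a good curve over $\overline{k(\varepsilon)}$. Marking its data with primes, it suffices to prove $L_n\le L'_n$.

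Extend the $\varepsilon$-adic valuation to $\overline{k(\varepsilon,s,t)}$, with residue field $K$. The factorization (3) and the formula for $R$ commute with reduction, and trajectories of $F$ never degenerate. So, by induction on $n$, reduction is a bijection from the trajectories of $F'$ to those of $F$.

Consider the forms in a variable point $X$,
$$\Psi=\prod(\ell_n\cdot X),\qquad\Psi'=\prod(\ell_n'\cdot X),$$
where the products run over all trajectories of length $n$. Their heights are $L_n$ and $L'_n$.

The trajectories of $F'$ are separable over $k(\varepsilon,s,t)$, since each step adjoins a simple root. The Galois group permutes them. So $\Psi'$ can be scaled to have coefficients in $k[\varepsilon,s,t]$ with no common factor, and then $L'_n=\deg_{s,t}\Psi'$. Setting $\varepsilon=0$ gives a nonzero scalar multiple of $\Psi$ and does not raise this degree. Hence $L_n\le L'_n$, and Theorem 1 is proved. ∎

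## 5. Complement: the bound is attained

We prove Theorem 2. Since $\deg_\Delta b^n\ge1$, the case $d=2$ follows from Theorem 1. So let $d\ge3$, and let the coefficients of $F$ be algebraically independent over the prime field $k_0$. Then $C$ is good.

Weinreich observed that the problem is to exclude isotropic orbits joining two tangencies [7, Remark 7.10]. We do this by degenerating to the curve $z^d+zw+w^d=0$.

**Lemma 5.** *Let $m_0$ be an isotropic line tangent to $C$ at $x_0$.*

*(i) The intersection $m_0\cap C$ consists of $x_0$, with multiplicity two, and $d-2$ simple points.*

*(ii) For $j=1,\dots,n$, let $x_j\in(m_{j-1}\cap C)\setminus\{x_{j-1}\}$, and let $m_j$ be the other isotropic line through $x_j$. If $n\geq1$, then $m_n$ is not tangent to $C$.*

*Proof.* All the $x_j$ are affine points, because $C$ is good. Take the affine coordinates $X\pm\iota Y$, translate them to vanish at $x_0$, and name them $z,w$ so that $m_0=\{z=0\}$. The equation of $C$ becomes
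$$\sum_{i+j\le d}a_{ij}z^iw^j=0,\qquad a_{00}=a_{01}=0.$$
The original coefficients are polynomials, over $k_0(\iota)$, in the remaining $a_{ij}$ and the two coordinates of $x_0$. By counting transcendence degrees, the remaining $a_{ij}$ are algebraically independent. The restriction of the equation to $m_0$ is $w^2(a_{02}+\dots+a_{0d}w^{d-2})$, which gives (i).

Give $E=k_0(a_{ij})$ the monomial valuation $\mu$ in which $a_{11},a_{d0},a_{0d}$ have value $0$, $a_{02}$ has value $1$, and the other variables have value $2$. Extend $\mu$ to $\overline E$.

The line $m_j$ is $z=u_j$ for even $j$ and $w=u_j$ for odd $j$, with $u_0=0$. Let $f_j$ be the restriction of the equation to $m_j$. We show by induction that
$$\mu(u_j)=\theta_j:=\frac1{(d-2)(d-1)^{j-1}}\qquad(j\ge1).$$
For $j=1$ this follows from the Newton polygon of $f_0/w^2$. Suppose it holds for $j$. As $0<\theta_j\le1$, the coefficients of $f_j$ have the following values:

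| degree | $0$ | $1$ | $2,\dots,d-1$ | $d$ |
|---|---|---|---|---|
| value | $\ge2\theta_j$ | $\theta_j$ | $\ge1$ | $0$ |

So $f_j$ has one simple root of value at least $\theta_j$, and $d-1$ roots of value $\theta_{j+1}$. The root $u_{j-1}$ has value greater than $\theta_j$, so it is the first of these. Since $u_{j+1}$ is a different root, the induction continues.

The field $E_n=E(u_1,\dots,u_n)$ has degree at most $(d-2)(d-1)^{n-1}=1/\theta_n$ over $E$, because $u_{j+1}$ is a root of $f_j(X)/(X-u_{j-1})$. The value group of $E$ is $\mathbb Z$, so $E_n$ has no element of value $\theta_{n+1}$.

If $m_n$ were tangent, then (i) applied to $m_n$ would show that $f_n$ has exactly one multiple root, of multiplicity two. This root has value $\theta_{n+1}$. It also lies in $E_n$, since $\gcd(f_n,f_n')$ is linear. This is a contradiction. ∎

*Proof of Theorem 2.* Take a trajectory of length $n\ge1$, and a valuation $v$ with $\omega_v>0$. We show that (5) is an equality for $\ell=\ell_n$ and $p_1=c_n$.

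Let bars denote reduction at $v$. By (3), $\tau_j>0$ exactly when $\bar\ell_n$ is tangent to $C$ at $\bar p_j$. There are three cases.

1. *The line $\bar\ell_n$ is not an isotropic tangent.* By (4), every $v(r_j)$ is zero.

2. *It is an isotropic tangent at $\bar c_n$.* By Lemma 5(i), after renumbering, $\tau_1=\tau_2$ and the other $\tau_j$ vanish. So (5) is an equality.

3. *It is an isotropic tangent at another point.* We show that this is impossible. There are only finitely many isotropic tangents, so $m_0=\bar\ell_n$ is defined over $k$. It is transverse to $C$ at $x_1=\bar c_n$. Thus (4) gives $v(r_1)=0$, and $\bar\ell_{n-1}=R(x_1,m_0)$.

   For $m=(1,\pm\iota,*)$, the first two coordinates of $R(p,m)$ are $-(g_0\pm\iota g_1)^2(1,\mp\iota)$. Hence $m_1=\bar\ell_{n-1}$ is the other isotropic line through $x_1$. By Lemma 5(ii), it meets $C$ in $d$ distinct points. So $x_2=\bar c_{n-1}$ differs from $x_1$, and $m_1$ is transverse there.

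   Repeating the argument, we reach $m_n=\bar\ell_0$, which is therefore defined over $k$. So the morphism $\ell_0$ contracts the divisor of $v$, contradicting $\omega_v>0$.

Hence Proposition 4(b) is an equality along every trajectory, and so is (6). The roots of the quadratic factor in (7) lie in the open unit disc: they are either positive with sum $\sigma<1$, or complex conjugate with product $\kappa<1$. Therefore $L_n=A\rho_d^n+o(1)$ for some $A$. By Lemma 3 and $\deg_\Delta b^n\ge1$, the sequence $L_n$ is bounded away from zero. So $A>0$, and $\lambda_1(b)=\rho_d$. ∎
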